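\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Zad}{\mathcal{Z}_{ad}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\jet}{D^{1,2,+}_{t+,x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
\textbf{\Large Necessary and Sufficient Verification Theorems and Optimal Feedbacks for Degenerate Controlled Diffusions}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
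\end{center}

\vspace{4mm}

\textbf{A.M.S. Subject Classification}: Primary: 93E20, 49L25, 93B52. Secondary: 60H30, 35K65.

\vspace{3mm}

\textbf{Abstract.} We study finite horizon optimal control of finite dimensional diffusions. The control acts on both the drift and the diffusion coefficient, and the latter may degenerate in any way. The data are $C^{1,1}$ in the state variable. Nothing is assumed about the value function, which in general is not differentiable. We prove that the fundamental identity of verification theory holds for every admissible control, and that the sufficient condition of the viscosity verification theorem is also necessary. Under the usual convexity condition we construct a Borel feedback whose closed loop equation is solvable from every initial point and has only optimal solutions. An example shows that all three theorems fail when $C^{1,1}$ is replaced by $C^{1,\alpha}$, for any $\alpha<1$.

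\section{Introduction}

A verification theorem tests a control for optimality by a condition which involves, at each time, only the current state and the current value of the control. If the value function $V$ is $C^{1,2}$, It\^o's formula expresses the excess cost of a control as the integral of a nonnegative function of time, state and control. This \emph{fundamental identity} gives at once a sufficient condition, a necessary condition and a rule for finding optimal feedbacks.

For degenerate diffusions $V$ is seldom that regular. Gozzi and Russo \cite{GR} recovered these three consequences for $C^{0,1}$ strong solutions of the Hamilton--Jacobi--Bellman (HJB) equation, when the diffusion coefficient is not controlled. Without such restrictions the available tool is the viscosity verification theorem of \cite{ZYL,GSZ,GSZerr}. It requires second order superdifferentials of $V$ along the candidate trajectory which turn a certain inequality into an equality. As stressed in \cite[Section 8.3]{GR}, the known necessary conditions leave open that an optimal trajectory has no such superdifferentials. The theorem could then fail to recognize any optimal control, and it would give no feedback.

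We show that this does not happen. For $C^{1,1}$ data the three consequences of the classical theory hold with no assumption on $V$, with control in the diffusion coefficient and with arbitrary degeneracy. We also show that this regularity of the data cannot be lowered in the H\"older scale.

The results are stated in Section \ref{STAT}, and Subsection \ref{OTHER} places them in the literature. Section \ref{NOT} collects notations and known facts. The fundamental identity is proved in Section \ref{IDENT}, the necessary condition in Section \ref{NEC} and the feedback theorem in Section \ref{FEED}. Section \ref{EXAMPLE} contains the counterexample, and Section \ref{COMP} a closer comparison with earlier results.

\section{The statement of the verification theorems}\label{STAT}

Fix $T<+\infty$ and a compact metric space $(U,d)$. For $(t,x)\in[0,T)\times\R^n$ the state equation is
\begin{equation}\label{eq:state}
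dy(s)=F(s,y(s),z(s))\,ds+B(s,y(s),z(s))\,dW(s),\qquad y(t)=x,
\end{equation}
where $F$ takes values in $\R^n$ and $B$ in $\R^{n\times m}$. The cost is
\[
J(t,x;z)=\E\Big[\int_t^T l(s,y(s),z(s))\,ds+\phi(y(T))\Big].
\]

\begin{Hypothesis}\label{hp:data}
The functions $F,B,l,\phi$ are bounded and continuous, and Lipschitz in $(t,x)$ uniformly in $z$. They are differentiable in $x$, and their $x$-derivatives are Lipschitz in $x$ uniformly in $(t,z)$.
\end{Hypothesis}

The $x$-derivatives are then bounded and jointly continuous, being uniform limits of difference quotients. We use the weak formulation. An element of $\Zad(t)$ consists of a filtered probability space satisfying the usual conditions, an $m$-dimensional Brownian motion $W$ for its filtration $(\cF_s)$, and a progressively measurable $U$-valued process $z$ on $[t,T]$. Controls adapted to $W$ are a special case. The value function is $V(t,x)=\inf_{z\in\Zad(t)}J(t,x;z)$, with $V(T,\cdot)=\phi$. The Hamiltonians are
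\[
H_{CV}(t,x,p,Q;z)=\la F(t,x,z),p\ra+\tfrac12\Tr[B^*(t,x,z)QB(t,x,z)]+l(t,x,z)
\]
and $H=\min_{z\in U}H_{CV}$. It is well known that $V$ is the unique bounded continuous viscosity solution of
\begin{equation}\label{eq:HJB}
\partial_tv+H(t,x,\partial_xv,\partial_{xx}v)=0,\qquad v(T,\cdot)=\phi .
\end{equation}
So our theorems apply to any such solution.

When $V\in C^{1,2}$, the integrand in the classical fundamental identity is $\partial_tV+H_{CV}=H_{CV}-H$. The following definition extends it to every point.

\begin{Definition}\label{df:R}
Let $t<T$, $x\in\R^n$, $z\in U$, and let $y$ solve \eqref{eq:state} with the constant control $z$. For $0<\delta\le T-t$ put
\[
\cR_\delta(t,x;z)=\frac1\delta\,\E\Big[V(t+\delta,y(t+\delta))-V(t,x)+\int_t^{t+\delta}l(s,y(s),z)\,ds\Big].
\]
The \emph{residual} is $\cR(t,x;z)=\liminf_{\delta\downarrow0}\cR_\delta(t,x;z)$.
\end{Definition}

The residual is a nonnegative Borel function. It depends only on the germs of $V$ and of the data at $(t,x)$. Below, ``a.e.'' refers to the measure $ds\otimes\mathbb P$.

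\begin{Theorem}[Fundamental identity]\label{th:identity}
Assume Hypothesis \ref{hp:data}. For every $(t,x)$ and every $z\in\Zad(t)$, the lower limit defining $\cR(s,y(s);z(s))$ is a limit a.e., and
\begin{equation}\label{eq:identity}
J(t,x;z)=V(t,x)+\E\int_t^T\cR(s,y(s);z(s))\,ds .
\end{equation}
\end{Theorem}

Recall that $\jet V(t,x)$ is the set of triples $(q,p,Q)$, with $q\in\R$, $p\in\R^n$ and $Q$ symmetric, such that
\[
V(t+\tau,x+h)\le V(t,x)+q\tau+\la p,h\ra+\tfrac12\la Qh,h\ra+o(\tau+|h|^2)
\]
as $(\tau,h)\to0$ with $\tau\ge0$. We call these triples superjets.

\begin{Theorem}[Verification]\label{th:verif}
Assume Hypothesis \ref{hp:data}. For $z\in\Zad(t)$, with state $y$ starting at $x$, the following are equivalent.
\begin{enumerate}
\item[(i)] The control $z$ is optimal at $(t,x)$.
\item[(ii)] $\cR(s,y(s);z(s))=0$ a.e.
\item[(iii)] There is a progressively measurable process $(q,p,Q)$ such that, a.e.,
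\begin{gather*}
(q(s),p(s),Q(s))\in\jet V(s,y(s)),\\
q(s)+H_{CV}(s,y(s),p(s),Q(s);z(s))=0 .
\end{gather*}
\end{enumerate}
For any process as in (iii), $z(s)$ minimizes $H_{CV}(s,y(s),p(s),Q(s);\cdot)$ a.e.
\end{Theorem}

The main new implication is (i)$\Rightarrow$(iii). The superjet is given explicitly in \eqref{eq:jet}.

We turn to feedbacks. For a Borel map $G:[0,T]\times\R^n\to U$ the closed loop equation is
\begin{equation}\label{eq:cle}
dy=F(s,y,G(s,y))\,ds+B(s,y,G(s,y))\,dW,\qquad y(t)=x .
\end{equation}
In the degenerate case it may have many solutions, and they may spend positive time in Lebesgue null sets. So $G$ has to be chosen correctly at every point. We use the standard condition for the existence of optimal controls.

\begin{Hypothesis}\label{hp:convex}
For every $(t,x)$ the following set is convex:
\[
\{(F(t,x,z),\,BB^*(t,x,z),\,l(t,x,z)+r):\ z\in U,\ r\ge0\}.
\]
\end{Hypothesis}

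\begin{Theorem}[Optimal synthesis]\label{th:feedback}
Assume Hypotheses \ref{hp:data} and \ref{hp:convex}. There is a Borel map $G$ such that, for every $(t,x)$, equation \eqref{eq:cle} has a weak solution, and for \emph{every} weak solution the control $G(s,y(s))$ is optimal at $(t,x)$.
\end{Theorem}

\begin{Remark}\rm
Hypothesis \ref{hp:convex} can always be enforced by relaxation. Take as controls the lists $(z_i,\lambda_i)_{i\le N_0}$, where $z_i\in U$, $\lambda$ is a probability vector and $N_0=n^2+n+2$. Use the data $\sum\lambda_iF(z_i)$, $(\sqrt{\lambda_i}B(z_i))_{i\le N_0}$ and $\sum\lambda_il(z_i)$. They satisfy Hypothesis \ref{hp:data} and, by Carath\'eodory's theorem, Hypothesis \ref{hp:convex}. The Hamiltonian $H$, and hence $V$, is unchanged.
\end{Remark}

Finally, Theorem \ref{th:example} shows that if $\phi$ is only $C^{1,\alpha}$ with $\alpha<1$, then in general no condition on the current triple $(s,y(s),z(s))$, required to hold a.e., characterizes optimality.

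\subsection{Other verification theorems}\label{OTHER}

The earlier results can be grouped by what they require.
\begin{itemize}
\item \emph{(Nondegenerate noise.)} Here Lebesgue null sets are not seen by the state. It\^o's formula for Sobolev functions gives verification and synthesis, see \cite{Krylov}. For recent work with measurable coefficients see \cite{CPP}.
\item \emph{(Differentiable value functions.)} The result of \cite{GR} belongs here. So do the syntheses of \cite{dFSW,LiYu}, where $C^{1,1}$ or classical regularity of $V$ is derived from additional structure, such as convexity of the costs.
\item \emph{(Viscosity solutions.)} The sufficient condition (iii) is due to Zhou, Yong and Li \cite{ZYL}. Its proof was corrected by Gozzi, \'Swi\c{e}ch and Zhou \cite{GSZ,GSZerr}, the final version assuming semiconcavity. See \cite{SW} for stochastic PDEs.
\item \emph{(No noise.)} For deterministic problems, necessary and sufficient conditions through Dini derivatives or superdifferentials are known, see \cite{Ber,Fr,Z93}. Definition \ref{df:R} is modelled on those Dini derivatives.
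\end{itemize}
To our knowledge Theorem \ref{th:identity}, the implication (i)$\Rightarrow$(iii) and Theorem \ref{th:feedback} are new for degenerate controlled diffusions.

\section{Notations and preliminary results}\label{NOT}

For a given control we write $y_s,z_s$ for $y(s),z(s)$, and $F_s=F(s,y_s,z_s)$, and likewise $B_s,l_s$. We put $\E_s=\E[\,\cdot\mid\cF_s]$, and $N$ is a standard Gaussian vector in $\R^m$. Constants $C$ depend only on the data and on the parameters $\bar\tau,k_0$ used below. In limits involving conditional expectations, $\delta$ tends to $0$ through rational values.

\begin{Lemma}\label{lm:known}
Assume Hypothesis \ref{hp:data}.
\begin{enumerate}
\item[(a)] There are $L,C_0$ such that $V$ is $L$-Lipschitz in $t$ and in $x$, and $V(t,x)-C_0|x|^2$ is concave in $x$.
\item[(b)] For every admissible control and every $\cF_t$-measurable initial state, $V(s,y_s)+\int_t^sl_r\,dr$ is a submartingale. For a deterministic initial state it is a martingale if and only if the control is optimal. Moreover
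\[
V(t,x)=\inf_{z\in\Zad(t)}\E\Big[\int_t^{t+\delta}l_r\,dr+V(t+\delta,y_{t+\delta})\Big].
\]
\end{enumerate}
\end{Lemma}

These facts are standard, see \cite[Ch.~3, 4]{Krylov}, \cite[Ch.~IV]{FS} and \cite[Ch.~4]{YZ}. Part (b) needs only Lipschitz data. To get the Lipschitz bound in $t$, shift a control in time by $\delta$. The state changes by $O(\delta)$ in $L^2$, and $\E\phi(y_T)-\E\phi(y_{T-\delta})=O(\delta)$ because $\phi\in C^{1,1}$.

By (a) the superdifferential of $V(t,\cdot)$ at $x$ is
\[
D(t,x)=\{p:\ V(t,x+h)\le V(t,x)+\la p,h\ra+C_0|h|^2\ \text{ for all }h\}.
\]
It is nonempty, compact, convex and contained in $\{|p|\le L\}$, and $D$ has closed graph. We fix a Borel map $\pi$ such that $\pi(t,x)$ is a point of \emph{maximal norm} in $D(t,x)$. We denote by $S(t,x)$ the linear span of the ranges of the matrices $B(t,x,z)$, $z\in U$.

\begin{Lemma}\label{lm:lebesgue}
Let $X$ be progressively measurable, with $\E\int_t^T|X_r|^2dr<\infty$, and let $z\in\Zad(t)$. For almost every $s$, almost surely,
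\[
\frac1\delta\,\E_s\int_s^{s+\delta}\big(|X_r-X_s|+d(z_r,z_s)\big)\,dr\longrightarrow0 .
\]
\end{Lemma}

\proof Without $\E_s$ this follows from Lebesgue's differentiation theorem and Fubini's theorem. For $z$ one applies them to $d(z_r,u_i)$, where $(u_i)$ is dense in $U$. The averages are dominated by a constant plus $|X_s|$ plus the Hardy--Littlewood maximal function of $|X|$, and this bound is in $L^2(ds\otimes\mathbb P)$. Conditional dominated convergence gives the claim.\qed

\section{Proof of the fundamental identity}\label{IDENT}

We have to show that, on a short interval $[s,s+\delta]$, replacing the control by its initial value changes the expectation of $V$ by $o(\delta)$. The state changes by $o(\sqrt\delta)$ only, so Lipschitz continuity is not enough. However, up to $o(\delta)$ the change lies in $S(s,y_s)$, and along this space $V$ has two-sided quadratic bounds.

Fix $(t,x)$ with $t<T$, and write $S$ and $\pi$ for $S(t,x)$ and $\pi(t,x)$. For $0\le\tau\le(T-t)/\delta$, $h\in S$ and $k\in\R^n$ define
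\[
\Phi_\delta(\tau,h,k)=\frac1\delta\Big[V(t+\delta\tau,\,x+\sqrt\delta\,h+\delta k)-V(t,x)-\sqrt\delta\,\la\pi,h\ra\Big].
\]
By Lemma \ref{lm:known}(a), $\Phi_\delta$ is $L$-Lipschitz in $\tau$ and in $k$, the function $\Phi_\delta-C_0|h+\sqrt\delta k|^2$ is concave in $(h,k)$, and
\begin{equation}\label{eq:upper}
\Phi_\delta(\tau,h,k)\le L\tau+\la\pi,k\ra+C_0|h+\sqrt\delta k|^2 .
\end{equation}
The next lemma is a pointwise form of estimates of Krylov \cite[Ch.~4]{Krylov} and Lions \cite{Lions}.

\begin{Lemma}\label{lm:bounds}
There is a finite Borel function $\Lambda=\Lambda(t,x)\ge1$ such that, for all $\delta$ and all $h,h'\in S$,
\begin{align*}
|\Phi_\delta(\tau,h,k)|&\le\Lambda(\tau+|k|+|h|^2),\\
|\Phi_\delta(\tau,h,k)-\Phi_\delta(\tau,h',k)|&\le\Lambda(1+\tau+|k|+|h|+|h'|)\,|h-h'| .
\end{align*}
\end{Lemma}

\proof The function $w(h)=V(t,x)+\la\pi,h\ra+C_0|h|^2-V(t,x+h)$ is convex and nonnegative on $\R^n$. Fix $z\in U$, put $B=B(t,x,z)$, and let $y$ be the state for the constant control $z$. Then
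\[
\E\,|y_{t+\delta}-x-B(W_{t+\delta}-W_t)|\le C\delta,\qquad \E\,V(t+\delta,y_{t+\delta})\ge V(t,x)-C\delta .
\]
Since $V$ is Lipschitz, it follows that $\E\,w(\sqrt\delta BN)\le C\delta$ for $\delta\le T-t$.

If $|\xi|^2=\delta$, then by convexity $w(B\xi)$ is at most the mean of $w(B\,\cdot)$ over the ball of centre $\xi$ and radius $\sqrt\delta$. This mean is at most $C\,\E\,w(\sqrt\delta BN)$. Hence $w(B\xi)\le C|\xi|^2$ for $|\xi|^2\le T-t$.

Choose $z_1,\dots,z_n$ such that the ranges of the $B(t,x,z_i)$ span $S$. Every $h\in S$ equals $\frac1n\sum_iB(t,x,z_i)\xi_i$ with $|\xi_i|\le c(t,x)|h|$. By convexity $w(h)/|h|^2$ is bounded for small $h\in S\setminus\{0\}$. It is bounded for the other $h$ because $V$ is Lipschitz. Its supremum over $S\setminus\{0\}$ is Borel in $(t,x)$, since it can be taken over the rational combinations of the columns of the $B(t,x,u_i)$, with $(u_i)$ dense in $U$.

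This bounds $|\Phi_\delta(0,h,0)|/|h|^2$, and the first inequality follows. For the second put $\varrho=1+\tau+|k|+|h|+|h'|$. The function $\Phi_\delta(\tau,\cdot,k)-C_0|\cdot|^2$ is concave on $S$ and bounded by $C\Lambda\varrho^2$ on the ball of radius $2\varrho$. So it is $C\Lambda\varrho$-Lipschitz on the ball of radius $\varrho$. It remains to enlarge $\Lambda$.\qed

Given a Brownian motion $\beta$ and a control $\zeta$, both starting at time $0$, define the \emph{frozen processes}
\begin{align*}
h^\zeta_\tau&=\int_0^\tau B(t,x,\zeta_u)\,d\beta_u,\\
k^\zeta_\tau&=\int_0^\tau F(t,x,\zeta_u)\,du+\int_0^\tau\partial_xB(t,x,\zeta_u)[h^\zeta_u]\,d\beta_u ,
\end{align*}
where $\partial_xB[h]$ is the derivative of $B$ in the direction $h$. The process $h^\zeta$ takes values in $S$. On bounded time intervals all moments of $h^\zeta$ and $k^\zeta$ are bounded uniformly in $\zeta$. Let $\omega(z,z')$ be the sum of $|f(t,x,z)-f(t,x,z')|$ over $f=F,B,\partial_xB,l$. It is bounded and continuous on $U\times U$ and vanishes on the diagonal.

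\begin{Lemma}\label{lm:freeze}
Let $k_0\in\R^n$, $\tau\le\bar\tau$ and $\delta\le1$. Let $y$ start from $x+\delta k_0$ at time $t$ with control $z$. Put $\beta_u=\delta^{-1/2}(W_{t+\delta u}-W_t)$ and $\zeta_u=z_{t+\delta u}$. Then
\begin{gather}
\E\,\big|y_{t+\delta\tau}-x-\sqrt\delta\,h^\zeta_\tau-\delta(k_0+k^\zeta_\tau)\big|\le C\delta^{3/2},\label{eq:milstein}\\
\E\,\Big|\int_t^{t+\delta\tau}l_r\,dr-\delta\int_0^\tau l(t,x,\zeta_u)\,du\Big|\le C\delta^{3/2}.\label{eq:costfreeze}
\end{gather}
Moreover, for every constant control $\bar z\in U$,
\begin{multline}\label{eq:robust}
\E\,\big|\Phi_\delta(\tau,h^\zeta_\tau,k_0+k^\zeta_\tau)-\Phi_\delta(\tau,h^{\bar z}_\tau,k_0+k^{\bar z}_\tau)\big|\\
\le C\Lambda\Big(\E\int_0^{\bar\tau}\omega(\zeta_u,\bar z)^2du\Big)^{1/2}.
\end{multline}
\end{Lemma}

\proof Let $r=t+\delta u$ with $u\le\bar\tau$. We have $y_r-x=O(\sqrt\delta)$ in $L^4$, and hence $y_r-x-\sqrt\delta h^\zeta_u=O(\delta)$ in $L^2$. By Hypothesis \ref{hp:data}, in $L^2$,
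\[
B_r=B(t,x,\zeta_u)+\sqrt\delta\,\partial_xB(t,x,\zeta_u)[h^\zeta_u]+O(\delta),
\]
while $F_r-F(t,x,\zeta_u)$ and $l_r-l(t,x,\zeta_u)$ are $O(\sqrt\delta)$. Integration gives \eqref{eq:milstein} and \eqref{eq:costfreeze}.

Let $\eta$ be the square root in \eqref{eq:robust}. It\^o's isometry gives $\|h^\zeta_u-h^{\bar z}_u\|_{L^2}\le C\eta$. The Burkholder--Davis--Gundy (BDG) inequality then gives
\[
\E|k^\zeta_\tau-k^{\bar z}_\tau|\le C\eta+C\,\E\Big[\sup_{u\le\bar\tau}|h^{\bar z}_u|\Big(\int_0^{\bar\tau}\omega(\zeta_u,\bar z)^2du\Big)^{1/2}\Big]\le C\eta .
\]
Now use Lemma \ref{lm:bounds} and the Cauchy--Schwarz inequality.\qed

Since $h^\zeta$ is a martingale, \eqref{eq:milstein} and \eqref{eq:costfreeze} give, for $\bar z\in U$,
\begin{equation}\label{eq:Rfrozen}
\cR_\delta(t,x;\bar z)=\E\,\Phi_\delta(1,h^{\bar z}_1,k^{\bar z}_1)+l(t,x,\bar z)+O(\sqrt\delta).
\end{equation}
Together with \eqref{eq:robust}, this shows that $\cR(t,x;\cdot)$ is continuous on $U$.

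We now apply these estimates along a trajectory.

\begin{Proposition}\label{pr:along}
Let $z\in\Zad(t)$. There is a bounded progressively measurable $\kappa\ge0$ such that $V(s,y_s)+\int_t^s(l_r-\kappa_r)\,dr$ is a martingale. Moreover the following holds for almost every $s$. Define $\Phi_\delta$, $\pi$, $\beta$, $\zeta$ and the frozen processes with $(s,y_s)$ in place of $(t,x)$, and put $\bar z=z_s$. For all rational $\bar\tau$ and $k_0\in\mathbb Q^n$ there are $\cF_s$-measurable variables $\varepsilon_\delta$, tending to $0$ a.s., such that for every $\tau\le\bar\tau$
\begin{multline}\label{eq:star}
\E_s\Big|\frac{V(s+\delta\tau,y_{s+\delta\tau}+\delta k_0)-V(s,y_s)}{\delta}-\frac{\la\pi,h^\zeta_\tau\ra}{\sqrt\delta}\\
-\Phi_\delta(\tau,h^{\bar z}_\tau,k_0+k^{\bar z}_\tau)\Big|\le\varepsilon_\delta .
\end{multline}
\end{Proposition}

\proof For $s<r$, Lemma \ref{lm:known}(a) gives
\[
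V(r,y_r)-V(s,y_s)\le L(r-s)+\la\pi(s,y_s),y_r-y_s\ra+C_0|y_r-y_s|^2 .
\]
So, if $X$ is the submartingale of Lemma \ref{lm:known}(b), then $Cs-X_s$ is a submartingale too. By uniqueness of the Doob--Meyer decomposition, the compensator of $X$ is nondecreasing and $C$-Lipschitz. Let $\kappa$ be its left lower derivative.

Lemma \ref{lm:freeze} holds, with the same proof, conditionally on $\cF_s$ at the base point $(s,y_s)$. Use \eqref{eq:milstein} with $k_0=0$, the Lipschitz continuity of $V$, and \eqref{eq:robust}. We obtain \eqref{eq:star} with
\[
\varepsilon_\delta=C\sqrt\delta+C\Lambda(s,y_s)\Big(\E_s\int_0^{\bar\tau}\omega(z_{s+\delta u},z_s)^2du\Big)^{1/2}.
\]
For each $\epsilon>0$ we have $\omega^2\le\epsilon+c\,d$ on $U\times U$, with $c$ depending on $\epsilon$ and $(s,y_s)$. So $\varepsilon_\delta\to0$ by Lemma \ref{lm:lebesgue}.\qed

\noindent\textbf{Proof of Theorem \ref{th:identity}.} Take $\tau=1$ and $k_0=0$ in \eqref{eq:star}. The increments of $W$ after $s$ are independent of $\cF_s$, so \eqref{eq:Rfrozen} yields
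\[
\frac1\delta\,\E_s\int_s^{s+\delta}(\kappa_r-l_r)\,dr-\big(\cR_\delta(s,y_s;z_s)-l_s\big)\longrightarrow0 .
\]
By Lemma \ref{lm:lebesgue} the first term tends to $\kappa_s-l_s$. As $\cR_\delta$ is continuous in $\delta$, we conclude that $\lim_{\delta\downarrow0}\cR_\delta(s,y_s;z_s)=\kappa_s$ a.e. Finally $J(t,x;z)-V(t,x)=\E\int_t^T\kappa_s\,ds$, because $V(T,\cdot)=\phi$.\qed

\noindent\textbf{Proof of Theorem \ref{th:verif}, except (i)$\Rightarrow$(iii).} The equivalence of (i) and (ii) follows from \eqref{eq:identity}, since $\cR\ge0$. Let $(q,p,Q)\in\jet V(t,x)$. As $V$ is bounded, for each $\epsilon>0$ we have, for all admissible $(\tau,h)$,
\[
V(t+\tau,x+h)-V(t,x)\le q\tau+\la p,h\ra+\tfrac12\la Qh,h\ra+\epsilon(\tau+|h|^2)+C_\epsilon(\tau^2+|h|^4).
\]
Inserting this in Definition \ref{df:R} we find
\begin{equation}\label{eq:Rjet}
0\le\cR(t,x;z)\le q+H_{CV}(t,x,p,Q;z)\qquad\text{for all }z\in U .
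\end{equation}
Hence (iii) implies both (ii) and the last assertion of the theorem.\qed

\section{Necessary conditions}\label{NEC}

In this section $z$ is optimal at $(t,x)$. We start from the first order adjoint process. The inclusion in part (a) below is due to Zhou \cite{Z91}. We give the argument because our filtration need not be Brownian.

\begin{Lemma}\label{lm:adjoint}
There is a c\`adl\`ag process $Y_s=Y_t+\int_t^s\alpha_r\,dr+M_s$, with $\alpha\in L^2(ds\otimes\mathbb P)$ and $M$ a square integrable martingale, such that almost surely, for all $s$,
\begin{enumerate}
\item[(a)] $Y_s\in D(s,y_s)$;
\item[(b)] $V(s,y_s)=V(t,x)-\int_t^sl_r\,dr+\int_t^s\la Y_r,B_r\,dW_r\ra$.
\end{enumerate}
\end{Lemma}

\proof Let $\Psi$ be the fundamental matrix of the linearization of \eqref{eq:state} in $x$. Both $\Psi$ and $\Psi^{-1}$ solve linear equations with bounded coefficients, so their suprema have all moments. Define
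\[
Y_s=(\Psi_s^*)^{-1}\,\E_s\Big[\Psi_T^*\,\partial_x\phi(y_T)+\int_s^T\Psi_r^*\,\partial_xl(r,y_r,z_r)\,dr\Big].
\]
Integration by parts and the BDG inequality give the stated decomposition.

Let $J_s(h)$ be the conditional expectation, given $\cF_s$, of the cost on $[s,T]$ when the same control is used from the state $y_s+h$. The $C^{1,1}$ bounds on the data give $J_s(h)\le J_s(0)+\la Y_s,h\ra+C|h|^2$. By Lemma \ref{lm:known}(b), $V(s,y_s+h)\le J_s(h)$, with equality for $h=0$. Taking rational $h$, we get $Y_s\in D(s,y_s)$ a.s. for each $s$. Right continuity and the closed graph of $D$ give (a).

Apply (a) at two times $r<r'$, and denote increments over $[r,r']$ by $\Delta$. Then
\[
|V(r',y_{r'})-V(r,y_r)-\la Y_r,\Delta y\ra|\le|\Delta Y||\Delta y|+C(|\Delta y|^2+r'-r).
\]
The sum of the right-hand sides over a partition has expectation bounded independently of the partition. Passing to the limit in Riemann sums and using Fatou's lemma, we see that $V(\cdot,y)-\int\la Y_-,dy\ra$ has finite variation. Therefore the continuous martingale $V(\cdot,y)+\int l\,dr-\int\la Y,B\,dW\ra$ has finite variation, and so it is constant.\qed

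Let $Z\in L^2(ds\otimes\mathbb P;\R^{n\times m})$ be given by $d\la M^i,W^j\ra_s=Z^{ij}_s\,ds$. Put $\Gamma_s=B_s^*Z_s$, and let $B_s^+$ be the pseudo-inverse of $B_s$. We define
\begin{equation}\label{eq:jet}
\begin{gathered}
p_s=Y_s,\qquad q_s=-l_s-\la Y_s,F_s\ra-\tfrac12\Tr\Gamma_s,\\
\tfrac12\la Q_sh,h\ra=\Theta_s(B_s^+h,h),
\end{gathered}
\end{equation}
where $Q_s$ is symmetric and
\[
\Theta_s(\xi,h)=\tfrac12\la\Gamma_s\xi,\xi\ra+\la Z_s\xi,h-B_s\xi\ra+C_0|h-B_s\xi|^2 .
\]
These processes are progressively measurable. The projection $\Pi=B_s^+B_s$ satisfies $B_s\Pi=B_s$ and $\Pi B_s^*=B_s^*$. Hence $\Tr[B_s^*Q_sB_s]=\Tr[\Pi\Gamma_s\Pi]=\Tr\Gamma_s$, that is,
\[
q_s+H_{CV}(s,y_s,p_s,Q_s;z_s)=0 .
\]
So the next proposition completes the proof of Theorem \ref{th:verif}.

\begin{Proposition}\label{pr:jet}
We have $(q_s,p_s,Q_s)\in\jet V(s,y_s)$ a.e.
\end{Proposition}

The idea is to bound $V(s+\delta,\cdot)$ by its tangent paraboloid at $y_{s+\delta}$. We use those Brownian paths which bring $y_{s+\delta}$ close to the point where the bound is wanted.

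\medskip
\proof \emph{Step 1: choice of $s$.} Write $\|X\|_a=(\E_s|X|^a)^{1/a}$, and let
\[
\mu_s=\sup_{\delta>0}\delta^{-1}\big([M]_{(s+\delta)\wedge T}-[M]_s\big),
\]
where $[M]$ is the sum of the quadratic variations of the components. The weak type inequality for the maximal function of a measure gives $\int_t^T\mu_s^{3/4}ds\le C[M]_T^{3/4}$. So $\E\mu_s^{3/4}<\infty$ for almost every $s$.

Fix such an $s$ at which Lemma \ref{lm:lebesgue} holds for $F_r,B_r,l_r,\alpha_r$ and $Z_r$. Put $\beta=\delta^{-1/2}(W_{s+\delta}-W_s)$, $\Delta y=y_{s+\delta}-y_s$ and $\Delta Y=Y_{s+\delta}-Y_s$. We drop the index $s$ from $q,p,Q,\Gamma,\Theta$. The conditional BDG inequality and the boundedness of $F$ and $B$ give, almost surely,
\begin{gather}
\Big\|\sup_{s\le r\le s+\delta}|Y_r-p|\Big\|_{3/2}=O(\sqrt\delta),\label{eq:Ybound}\\
\Big\|\Big(\int_s^{s+\delta}|B_r-B_s|^2dr\Big)^{1/2}\Big\|_3+\|\Delta y-\sqrt\delta B_s\beta\|_3=o(\sqrt\delta).\label{eq:ybound}
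\end{gather}

\emph{Step 2: a covariance formula.} Let $g\in C_c^\infty(\R^m;\R^n)$, with Jacobian matrix $\partial g$. We have
\begin{equation}\label{eq:clark}
g(\beta)=\E g(N)+\delta^{-1/2}\int_s^{s+\delta}\E_u[\partial g(\beta)]\,dW_u .
\end{equation}
For $r\in[s,s+\delta]$ it follows that
\begin{align}
\E_s\la Y_r-p,g(\beta)\ra&=\E_s\int_s^r\Big(\la\alpha_u,g(\beta)\ra+\delta^{-1/2}\Tr[Z_u^*\partial g(\beta)]\Big)du\notag\\
&=\delta^{-1/2}(r-s)\,\E\la Z_sN,g(N)\ra+o(\sqrt\delta).\label{eq:cov}
\end{align}
The last line uses Lemma \ref{lm:lebesgue} and Gaussian integration by parts, and its error term is uniform in $r$. Here and below, expectations of functions of $N$ are taken in $N$ only. Formula \eqref{eq:cov} extends to finite linear combinations of such functions $g$ with $\cF_s$-measurable coefficients.

\emph{Step 3: an upper bound at time $s+\delta$.} For $h\in\R^n$ put
\[
\psi_\delta(h)=\delta^{-1}\big[V(s+\delta,y_s+\sqrt\delta h)-V(s,y_s)-\sqrt\delta\la p,h\ra\big].
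\]
Lemma \ref{lm:adjoint}(a) at time $s+\delta$ gives $\delta\,\psi_\delta(h)\le I_1+I_2+I_3$, where
\begin{gather*}
I_1=V(s+\delta,y_{s+\delta})-V(s,y_s)-\la p,\Delta y\ra,\\
I_2=\la\Delta Y,\sqrt\delta h-\Delta y\ra,\qquad I_3=C_0|\sqrt\delta h-\Delta y|^2 .
\end{gather*}
Let $f\in C_c^\infty(\R^m)$ be nonnegative with $\E f(N)=1$. We multiply the inequality by $f(\beta)$ and apply $\E_s$. The left-hand side is unchanged.

By Lemma \ref{lm:adjoint}(b),
\[
I_1=-\int_s^{s+\delta}(l_r+\la p,F_r\ra)\,dr+\int_s^{s+\delta}\la Y_r-p,B_r\,dW_r\ra .
\]
The first integral contributes $-\delta(l_s+\la p,F_s\ra)+o(\delta)$. In the second we may replace $B_r$ by $B_s$ at a cost $o(\delta)$, by the BDG and H\"older inequalities, \eqref{eq:Ybound} and \eqref{eq:ybound}. Then \eqref{eq:clark} for $f$, and \eqref{eq:cov} for $g=B_s\nabla f$, show that it contributes
\begin{align*}
\delta^{-1/2}\int_s^{s+\delta}\E_s\la Y_r-p,B_s\nabla f(\beta)\ra\,dr&=\frac\delta2\,\E\la\Gamma N,\nabla f(N)\ra+o(\delta)\\
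&=\frac\delta2\,\E\big[f(N)(\la\Gamma N,N\ra-\Tr\Gamma)\big]+o(\delta).
\end{align*}
In $I_2$ and $I_3$ we may replace $\Delta y$ by $\sqrt\delta B_s\beta$, again by \eqref{eq:Ybound} and \eqref{eq:ybound}. Apply \eqref{eq:cov} with $r=s+\delta$ and $g(\xi)=f(\xi)(h-B_s\xi)$. Up to $o(\delta)(1+|h|^2)$, the contributions of $I_2$ and $I_3$ are
\[
\delta\,\E\big[f(N)\la Z_sN,h-B_sN\ra\big]\qquad\text{and}\qquad\delta\,C_0\,\E\big[f(N)|h-B_sN|^2\big].
\]
Adding up we find that almost surely, for all $h$,
\begin{equation}\label{eq:psi}
\psi_\delta(h)\le q+\E[f(N)\Theta(N,h)]+o(1)(1+|h|^2).
\end{equation}

Let $f$ run through a countable family containing functions supported in arbitrarily small balls around every rational point. Fix a sample point at which \eqref{eq:psi} holds for the whole family, and let $K>0$. Split $\{|h|\le K\}$ into finitely many pieces on which $B_s^+h$ has small oscillation. On each piece use a function $f$ supported close to the values of $B_s^+h$. By continuity of $\Theta$ we obtain
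\begin{equation}\label{eq:parabolic}
\limsup_{\delta\downarrow0}\ \sup_{|h|\le K}\big(\psi_\delta(h)-q-\tfrac12\la Qh,h\ra\big)\le0 .
\end{equation}
Since $V$ is continuous, $\delta$ need no longer be rational here.

\emph{Step 4: conclusion.} Given a small $(\tau,h)\ne0$ with $\tau\ge0$, take $\delta=\tau+|h|^2/K^2$, so that $|h|\le K\sqrt\delta$. By the Lipschitz continuity of $V$ in time and \eqref{eq:parabolic},
\begin{multline*}
V(s+\tau,y_s+h)-V(s,y_s)\\
\le q\tau+\la p,h\ra+\tfrac12\la Qh,h\ra+(L+|q|)\frac{|h|^2}{K^2}+o(\tau+|h|^2).
\end{multline*}
As $K$ is arbitrary, $(q,p,Q)$ is a superjet.\qed

\section{Optimal feedback controls}\label{FEED}

By Theorem \ref{th:verif}, a feedback should take its values in the zero set of $\cR(t,x;\cdot)$. Dynamic programming does not guarantee that this set is nonempty, because an optimal control need not be close to a constant near the initial time. The next result shows that a trajectory cannot spend positive time at points where the set is empty while using all the available directions of noise. It is a pointwise form of the HJB equation.

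\begin{Proposition}\label{pr:HJB}
Assume Hypothesis \ref{hp:data} and let $z\in\Zad(t)$. Then, a.e. on the set where the range of $B_s$ equals $S(s,y_s)$,
\[
\min_{z'\in U}\cR(s,y_s;z')=0 .
\]
\end{Proposition}

We first describe the limits of $\Phi_\delta$ at an arbitrary base point $(t,x)$. By Lemma \ref{lm:bounds}, every sequence $\delta\to0$ has a subsequence along which $\Phi_\delta$ converges locally uniformly on $[0,\infty)\times S\times\R^n$. A limit $\Phi$ satisfies the bounds of that lemma. The function $\Phi-C_0|h|^2$ is concave in $(h,k)$, and $\Phi\le L\tau+\la\pi,k\ra+C_0|h|^2$ by \eqref{eq:upper}. Moreover
\begin{equation}\label{eq:support}
\Phi(\tau,h,k+k')-\Phi(\tau,h,k)\ge\sigma(k'),\qquad\text{where }\sigma(k')=\min_{p\in D(t,x)}\la p,k'\ra .
\end{equation}
Indeed $V(t',x'+\delta k')-V(t',x')\ge\delta\la p',k'\ra-C_0\delta^2|k'|^2$ for $p'\in D(t',x'+\delta k')$, and $D$ has closed graph. Define
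\[
u(\tau,h)=\sup_{k\in\R^n}\big(\Phi(\tau,h,k)-\la\pi,k\ra\big).
\]
Then $|u|\le C\Lambda(\tau+|h|^2)$, $u$ is Lipschitz in $\tau$, and $u-C_0|h|^2$ is concave in $h$. In particular $u$ is continuous.

\begin{Lemma}\label{lm:quadratic}
Suppose that, for some such limit, $u(\tau,h)=q\tau+\frac12\la Qh,h\ra$ on $[0,\infty)\times S$, with $Q$ a symmetric $n\times n$ matrix. Then $\cR(t,x;z)=0$ for some $z\in U$.
\end{Lemma}

\proof Put $e=-\pi$. Since $\pi$ has maximal norm in $D(t,x)$, it is the only minimizer of $\la\cdot,e\ra$ on that set. Hence, as $\rho\to+\infty$,
\[
\sigma(k+\rho e)-\rho\la\pi,e\ra\longrightarrow\la\pi,k\ra\qquad\text{for every }k .
\]
By \eqref{eq:support}, $\Phi(1,h,k+\rho e)\ge\Phi(1,h,k')+\sigma(k-k'+\rho e)$ for every $k'$. Combining these two facts with the definition of $u$, we get
\begin{equation}\label{eq:far}
\Phi(1,h,k+\rho e)-\rho\la\pi,e\ra\longrightarrow u(1,h)+\la\pi,k\ra .
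\end{equation}
The left-hand side is nondecreasing in $\rho$, by \eqref{eq:support}. So it lies between $\Phi(1,h,k)$ and the limit, and the convergence is locally uniform by Dini's theorem. Also $\Phi(0,0,\rho e)=\rho\la\pi,e\ra$ for $\rho\ge0$, by \eqref{eq:support} and \eqref{eq:upper}.

Apply the dynamic programming principle on $[t,t+\delta]$ from the point $x+\delta\rho e$. By \eqref{eq:milstein} and \eqref{eq:costfreeze}, for fixed $\rho$,
\[
\inf_\zeta\E\Big[\Phi_\delta(1,h^\zeta_1,k^\zeta_1+\rho e)+\int_0^1l(t,x,\zeta_r)\,dr\Big]=\Phi_\delta(0,0,\rho e)+O(\sqrt\delta).
\]
By Brownian scaling the infimum runs over all admissible controls on $[0,1]$, a class which does not depend on $\delta$. Let first $\delta\to0$ along the subsequence. Then subtract $\rho\la\pi,e\ra$ and let $\rho\to\infty$. Both limits are uniform in $\zeta$, because the functions converge locally uniformly with a common quadratic bound and the moments of $h^\zeta_1,k^\zeta_1$ are uniformly bounded. We obtain
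\begin{align*}
0&=\inf_\zeta\E\Big[u(1,h^\zeta_1)+\la\pi,k^\zeta_1\ra+\int_0^1l(t,x,\zeta_r)\,dr\Big]\\
&=\inf_\zeta\E\int_0^1\big(q+H_{CV}(t,x,\pi,Q;\zeta_r)\big)dr=q+H(t,x,\pi,Q).
\end{align*}
Let $z$ minimize $H_{CV}(t,x,\pi,Q;\cdot)$. Since $\Phi\le u+\la\pi,k\ra$, formula \eqref{eq:Rfrozen} gives
\[
\cR(t,x;z)\le\E\,\Phi(1,h^z_1,k^z_1)+l(t,x,z)\le q+H_{CV}(t,x,\pi,Q;z)=0 .
\]
This proves the lemma.\qed

\noindent\textbf{Proof of Proposition \ref{pr:HJB}.} \emph{Step 1.} Fix a time $s$ at which Proposition \ref{pr:along} holds, and at which Lemma \ref{lm:lebesgue} holds for $\kappa_r$, $l_r$ and $\pi_r=\pi(r,y_r)$. Take $(s,y_s)$ as base point, and write $(h,k)$ for the frozen processes of the constant control $z_s$. Let $\hat\E$ denote expectation with respect to a Brownian motion $\beta$ alone, all $\cF_s$-measurable quantities being held fixed. We claim that almost surely, for all rational $0\le\tau<\tau'$ and all $k_0\in\mathbb Q^n$,
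\begin{gather}
\hat\E\,\Big|\hat\E\big[\Phi_\delta(\tau',h_{\tau'},k_{\tau'})\,\big|\,\beta_r,\ r\le\tau\big]-\Phi_\delta(\tau,h_\tau,k_\tau)-(\tau'-\tau)(\kappa_s-l_s)\Big|\to0,\label{eq:mart}\\
\hat\E\int_0^{\tau'}\big[\Phi_\delta(r,h_r,k_r+k_0)-\Phi_\delta(r,h_r,k_r)-\la\pi,k_0\ra\big]^+dr\to0 .\label{eq:contact}
\end{gather}
Indeed, for $k_0=0$ the first two terms in \eqref{eq:star} add up to a martingale in $\tau$, for the filtration $(\cF_{s+\delta\tau})$, plus $\int_0^\tau(\kappa-l)_{s+\delta r}\,dr$. Conditioning on $\cF_{s+\delta\tau}$ and using Lemma \ref{lm:lebesgue} gives \eqref{eq:mart}. Next,
\[
V(r,y_r+\delta k_0)-V(r,y_r)\le\delta\la\pi_r,k_0\ra+C_0\delta^2|k_0|^2 .
\]
Together with \eqref{eq:star}, used for $k_0$ and for $0$, and with Lemma \ref{lm:lebesgue} for $\pi_r$, this gives \eqref{eq:contact}.

\emph{Step 2.} Fix a sample point at which \eqref{eq:mart} and \eqref{eq:contact} hold and the range of $B_s$ is $S=S(s,y_s)$. Let $\Phi$ be a limit of $\Phi_\delta$ along rational $\delta$, and define $u$ as above. By \eqref{eq:mart} and dominated convergence, $\Phi(\tau,h_\tau,k_\tau)-\tau(\kappa_s-l_s)$ is a martingale. By \eqref{eq:contact} and continuity, the supremum defining $u(\tau,h_\tau)$ is attained at $k_\tau$, so that
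\[
u(\tau,h_\tau)=\Phi(\tau,h_\tau,k_\tau)-\la\pi,k_\tau\ra .
\]
Now $h_\tau=B_s\beta_\tau$, and $k_\tau-\tau F_s$ is a martingale. Hence, if
\[
w(\tau,\xi)=u(\tau,B_s\xi)+\tau\big(\la\pi,F_s\ra+l_s-\kappa_s\big),
\]
then $w(\tau,\beta_\tau)$ is a martingale. By continuity,
\begin{equation}\label{eq:heat}
w(\tau,\xi)=\E\,w(\tau',\xi+\sqrt{\tau'-\tau}\,N)\qquad\text{for all $\xi$ and }0\le\tau<\tau' .
\end{equation}
We have $|w|\le c(\tau+|\xi|^2)$. Differentiating the Gaussian kernel in \eqref{eq:heat} bounds the third $\xi$-derivatives of $w(\tau,\cdot)$ by $c'(\tau'-\tau)^{-3/2}(\tau'+|\xi|^2)$. Letting $\tau'\to\infty$, we see that each $w(\tau,\cdot)$ is a polynomial of degree at most two. Then \eqref{eq:heat} and $|w(0,\xi)|\le c|\xi|^2$ force
\[
w(\tau,\xi)=\tfrac12\la A\xi,\xi\ra-\tfrac\tau2\Tr A
\]
for a constant symmetric matrix $A$. Since $B_s$ maps onto $S$, the function $u$ has the form required in Lemma \ref{lm:quadratic}. The claim follows from that lemma and Fubini's theorem.\qed

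For the solvability of the closed loop equation we use the following result of Haussmann \cite{Hau} and El Karoui, Nguyen and Jeanblanc-Picqu\'e \cite{EKNJ}, which rests on Krylov's Markov selection method. In \cite{EKNJ} the feedback is a relaxed one. Hypothesis \ref{hp:convex} and a measurable selection turn it into an ordinary one.

\begin{Theorem}\label{th:markov}
Under Hypotheses \ref{hp:data} and \ref{hp:convex} there is a Borel map $G_0:[0,T]\times\R^n\to U$ such that, for every $(t,x)$, equation \eqref{eq:cle} with $G=G_0$ has at least one weak solution whose control $G_0(s,y(s))$ is optimal.
\end{Theorem}

This theorem says nothing about the other solutions of that equation. We modify $G_0$ so that they become optimal too.

\medskip
\noindent\textbf{Proof of Theorem \ref{th:feedback}.} The function $\cR$ is Borel, and continuous in $z$. So there is a Borel map $G_1$ with $\cR(t,x;G_1(t,x))=\min_z\cR(t,x;z)$.

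Next we select a control with maximal noise. Given $(t,x)$, choose $z_1,\dots,z_n$ such that the ranges of the $B(t,x,z_i)$ span $S(t,x)$. By Hypothesis \ref{hp:convex} there is $z$ with $BB^*(t,x,z)=\frac1n\sum_iBB^*(t,x,z_i)$. For this $z$ the range of $B(t,x,z)$ is $S(t,x)$. The set of controls with this property is open in $U$, since the rank is lower semicontinuous. Let $G_2(t,x)$ be the first element of a fixed dense sequence in $U$ which lies in this set. Then $G_2$ is Borel.

For $t<T$ define
\[
G(t,x)=\begin{cases}
G_0(t,x)&\text{if }\cR(t,x;G_0(t,x))=0,\\
G_1(t,x)&\text{if }\cR(t,x;G_0(t,x))>0=\min_z\cR(t,x;z),\\
G_2(t,x)&\text{if }\min_z\cR(t,x;z)>0,
\end{cases}
\]
and put $G(T,\cdot)=G_0(T,\cdot)$.

Let $y$ be the optimal solution given by Theorem \ref{th:markov}. By Theorem \ref{th:verif}, $\cR(s,y_s;G_0(s,y_s))=0$ a.e. So $G(s,y_s)=G_0(s,y_s)$ a.e., and $y$ solves \eqref{eq:cle} for $G$.

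Now let $y$ be any weak solution of \eqref{eq:cle}, and put $z_s=G(s,y_s)$. On the set where $\min_z\cR(s,y_s;z)>0$, the range of $B_s$ is $S(s,y_s)$. By Proposition \ref{pr:HJB} this set is negligible. Outside it, $\cR(s,y_s;z_s)=0$ by construction. Hence $z$ is optimal by Theorem \ref{th:verif}.\qed

\section{A problem with $C^{1,\alpha}$ terminal cost}\label{EXAMPLE}

Take $n=m=1$, $U=[0,1]$, $F=l=0$ and $B(t,x,z)=z$. Given $\alpha\in(0,1)$, let $\nu$ be a Cantor probability measure on $[0,1]$ with Lebesgue null support and with $\nu([x,x+r])\le Cr^\alpha$. Extend it periodically, and call $\Sigma$ the support of the extension. Let $\phi$ be a periodic function with
\[
\phi''=\nu-dx .
\]
Then $\phi$ is bounded and $\phi'$ is bounded and $\alpha$-H\"older. All other requirements of Hypotheses \ref{hp:data} and \ref{hp:convex} are met. Let $x_0$ be a minimum point of $\phi$.

\begin{Theorem}\label{th:example}
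In this problem an optimal control exists at every $(t,x)$. The control $z\equiv1$ is not optimal at $(0,x_0)$, although it has the following properties.
\begin{enumerate}
\item[(a)] It satisfies conditions (ii) and (iii) of Theorem \ref{th:verif}, with bounded $(q,p,Q)$.
\item[(b)] Let $\mathcal U\subseteq[0,T]\times\R\times U$ be any Borel set such that, at every initial point, some optimal control satisfies $(s,y_s,z_s)\in\mathcal U$ a.e. Then $z\equiv1$ satisfies the same condition.
\end{enumerate}
In particular the conclusions of Theorems \ref{th:identity}, \ref{th:verif} and \ref{th:feedback} all fail.
\end{Theorem}

\proof By a time change, $V(t,x)=\inf\E\,\phi(x+W_\theta)$, the infimum being over stopping times $\theta\le T-t$. By the theory of optimal stopping \cite{PS}, an optimal $\theta$ exists, $V$ is continuous, and $V$ is smooth with $\partial_tV+\frac12\partial_{xx}V=0$ on the open set $\{V<\phi\}$. Taking $z=1$ up to time $t+\theta$ and $z=0$ afterwards gives an optimal control. The control $z\equiv1$ is not optimal at $(0,x_0)$, because $\E\,\phi(x_0+W_T)>\phi(x_0)=V(0,x_0)$.

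Let $I$ be a component of $\R\setminus\Sigma$. Since $\phi''=-1$ on $I$, we have $V<\phi$ on $[0,T)\times I$. The function $V$ is nondecreasing in $t$. Since $\phi+x^2/2$ is convex, shortening the horizon by $\delta$ increases $V$ by at most $\delta/2$. Thus $0\le\partial_tV\le\frac12$ on $(0,T)\times I$. If $\partial_tV$ vanished at a point $(t_0,x)$ of this strip, it would vanish on $[t_0,T)\times I$ by the strong maximum principle. Then $V=\phi$ there, which is false. So $\partial_tV>0$ on the strip.

Brownian motion spends no time in $\Sigma$, and off $\Sigma$ the function $V$ is smooth with $\partial_tV+\frac12\partial_{xx}V=0$. This proves (a), with $(q,p,Q)=(\partial_tV,\partial_xV,\partial_{xx}V)$.

Consider any optimal control at $(0,x)$ with $x\in I$. Until $y$ leaves $I$, the martingale $V(s,y_s)$ has drift $(1-z_s^2)\,\partial_tV(s,y_s)$. So $z_s=1$ a.e. during this time, and $y$ is a Brownian motion until it leaves $I$. Brownian motion killed outside $I$ has a positive density on $(0,T)\times I$. Hence $(s,x',1)\in\mathcal U$ for almost every $(s,x')\in(0,T)\times I$, and therefore for almost every $(s,x')\in(0,T)\times\R$. This proves (b).

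Finally suppose that $G$ is as in Theorem \ref{th:feedback}, and take for $\mathcal U$ its graph. By (b), $x_0+W$ solves \eqref{eq:cle}. It is not optimal, which is a contradiction.\qed

The excess cost of $z\equiv1$ is a local time carried by $\Sigma$, and no condition imposed for almost every time can detect it. Under Hypothesis \ref{hp:data} such terms are excluded by Proposition \ref{pr:along}.

\section{Comparison with other verification results}\label{COMP}

\subsection{The classical and the $C^{0,1}$ result}

Suppose that the range of $B(t,x,z)$ does not depend on $z$. Then Proposition \ref{pr:HJB} applies at almost all times along every trajectory. So a control is optimal if and only if $z_s$ minimizes $\cR(s,y_s;\cdot)$ a.e.

Suppose further that $B$ does not depend on $z$ and that $V(t,\cdot)$ is differentiable at $x$. By \eqref{eq:support}, every limit $\Phi$ is then affine in $k$ with slope $\partial_xV(t,x)$. By \eqref{eq:Rfrozen}, $\cR(t,x;z)$ differs from $\la F(t,x,z),\partial_xV(t,x)\ra+l(t,x,z)$ by a quantity independent of $z$. For $V\in C^{0,1}$, formula \eqref{eq:identity} is therefore the fundamental identity of \cite{GR}.

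The two results make opposite choices. In \cite{GR} the data may be rough or unbounded and exit times are allowed, but regularity of the solution is a hypothesis and the diffusion is not controlled. Here the data are regular, and nothing else is required.

\subsection{The viscosity solution result}

The implication (iii)$\Rightarrow$(i) is essentially the theorem of \cite{GSZ,GSZerr}. It is stated there for square integrable $(q,p,Q)$. Our condition (iii) has no integrability requirement, and we do not claim that the process $Q$ in \eqref{eq:jet} is square integrable. Theorem \ref{th:example}(a) shows that the sufficient condition is false for general Lipschitz data with controlled diffusion, the setting in which it first appeared. So the semiconcavity assumption added in \cite{GSZerr} cannot simply be dropped.

In the other direction, Zhou \cite{Z91} (see also \cite[Ch.~5]{YZ}) constructs a superjet along an optimal trajectory from the second order adjoint process $P$. For that superjet $q+H_{CV}$ equals $\Tr[B^*(PB-Z)]$, which is nonnegative but need not vanish. The superjet \eqref{eq:jet} does not use $P$. Along the noise it has the curvature $B^*Z$ of the first order adjoint process, and this removes the remainder. The situation contemplated in \cite[Section 8.3]{GR}, where all superjets along an optimal trajectory give a strict inequality, therefore occurs only for a negligible set of times.

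Along a trajectory which is not optimal we know only the inequality \eqref{eq:Rjet}. We have not proved that $\cR$ then equals the infimum of $q+H_{CV}$ over the superjets.

\subsection{The Markov selection result}

Theorem \ref{th:markov} provides one optimal solution of a closed loop equation. Someone who implements the feedback has no way of choosing that solution among the others, and in the example of Section \ref{EXAMPLE} another solution is not optimal. Theorem \ref{th:feedback} shows that, for $C^{1,1}$ data, the feedback can be chosen so that it alone guarantees optimality. We make no claim about uniqueness or strong solvability of \eqref{eq:cle}.

\end{document}
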